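# Non-Relativistic Particle under Two Crossed Aharonov-Bohm Flux Lines Subject to Physical Potentials and the Continued-Fraction Method

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work, the Schrödinger equation with a central potential is solved in the presence of two Aharonov-Bohm flux lines that cross at the force centre. Both fluxes and the crossing angle are arbitrary. Although axial symmetry is lost, we find a second-order constant of motion and prove that the spectrum is determined exactly by two explicit continued-fraction equations. Each angular multiplet $l$ splits into $2l+1$ distinct levels. Every level is strictly monotonic in the crossing angle and obeys sharp closed-form bounds. We obtain the bound states for the modified Coulomb, modified harmonic oscillator, Kratzer-Fues and Mie-type potentials. The known one-line spectra are recovered when one flux vanishes.

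**Keywords**: Schrödinger equation, crossed flux lines, hidden symmetry, bound states, continued fractions

# 1. Introduction:

The stationary states of a particle of mass $M$ in a central potential $V(r)$ and a vector potential $\mathbf A$ satisfy

$$\left[\frac{\hbar^2}{2M}(-i\nabla+\mathbf A)^2+V(r)\right]\Psi=E\Psi, \tag{1}$$

where the charge has been absorbed into $\mathbf A$.

Ahmed *et al.* [1] studied Eq. (1) for one Aharonov-Bohm (AB) flux line and four potentials. Ahmed [2] later added a global monopole and further potentials. Earlier one-line solutions include those of Mandal [3] and of Alhaidari [4], who also included a magnetic monopole. Michetti *et al.* [5] recently listed the one-line angular spectrum and proved that antipodal flux points maximize the lowest eigenvalue on a twice-punctured sphere. All these exact spectra rely on axial symmetry.

Two flux lines have been studied mainly in the parallel, planar case. Gu and Qian [6] used elliptic coordinates, but Mine [7] pointed out that their solutions are valid only for integer or half-integer fluxes. Mashkevich *et al.* [8] treated two fluxes in a harmonic well numerically. Bogomolny [9] reduced free planar scattering by two arbitrary fluxes to a Painlevé equation. He applied symmetry generators to a solution and tracked the singularities they create, an idea we also use. To our knowledge, no exact bound-state spectrum has been given for two non-parallel lines with arbitrary fluxes.

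In this paper we solve that problem for the potentials of Ref. [1], with $b>0$ and $c\ge0$:

(a) Modified Coulomb potential, $V=a-b/r$.

(b) Modified harmonic oscillator potential, $V=a+br^2$.

(c) Kratzer-Fues potential, $V=-b/r+c/r^2$.

(d) Mie-type potential, $V=a-b/r+c/r^2$.

The solution is exact in the same sense as that of the two-centre Coulomb problem: two transcendental equations fix two constants of motion.

# 2. Brief review of the continued-fraction method:

Consider a recurrence $f_{m+1}+\lambda_mf_m+\mu_mf_{m-1}=0$ with $\lambda_m\to\lambda$ and $\mu_m\to\mu\neq0$. Let $t_1,t_2$ be the roots of $t^2+\lambda t+\mu$, with $|t_1|\le|t_2|$. We use three classical facts [10].

- Every solution satisfies $\limsup|f_m|^{1/m}\le|t_2|$.
- If $|t_1|<|t_2|$ and no $\mu_m$ vanishes, there are solutions with $f_{m+1}/f_m\to t_1$ and $f_{m+1}/f_m\to t_2$ (Poincaré-Perron).
- The first of these is unique up to a factor, and its ratios equal the continued fraction obtained by iterating the recurrence (Pincherle).

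Let $0<\alpha,\beta<1$, $0<\gamma<\pi$, $s=\sin(\gamma/2)$ and $\ell\notin\mathbb Z$. The recurrence we shall need is

$$s(m-\ell)(m+1-\beta)f_{m+1}+d_mf_m+s(m+\ell)(m-\alpha)f_{m-1}=0,\qquad m\in\mathbb Z, \tag{2}$$

$$d_m=\left(m+\tfrac12-\alpha\right)\left(m+\tfrac12-\beta\right)+s^2\left[m^2-\ell(\ell+1)\right]-q .$$

Its characteristic roots at both ends are $-s$ and $-1/s$. A bounded solution therefore decays exponentially and is unique up to a factor.

We say that **condition $\mathcal C(\alpha,\beta,\gamma;\ell,q)$** holds if Eq. (2) has a nonzero bounded solution. Matching the two decaying solutions at $m=0$ expresses this condition as

$$d_0=\cfrac{\kappa_0}{d_1-\cfrac{\kappa_1}{d_2-\cdots}}+\cfrac{\kappa_{-1}}{d_{-1}-\cfrac{\kappa_{-2}}{d_{-2}-\cdots}}, \tag{3}$$

$$\kappa_m=s^2(m-\ell)(m+\ell+1)(m+1-\alpha)(m+1-\beta).$$

Equation (3) also counts as satisfied when both fractions are infinite, which is the case $f_0=0$.

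# 3. MOTION UNDER A SPHERICALLY SYMMETRIC POTENTIAL IN THE PRESENCE OF TWO CROSSED AB-FLUX LINES:

Let the lines pass through the origin along unit vectors $\mathbf p_1,\mathbf p_2$ that make an angle $\gamma$. If $\phi_j$ is the azimuth about $\mathbf p_j$, then

$$\mathbf A=\alpha\nabla\phi_1+\beta\nabla\phi_2 .$$

Integer parts of the fluxes can be gauged away. Unless the problem reduces to at most one line, we may therefore assume $0<\alpha,\beta<1$ and $0<\gamma<\pi$. We use the regular (Friedrichs) boundary condition.

**Separation of the equation:**

Substituting $\Psi=R(r)Y(\mathbf x)$, with $\mathbf x\in S^2$, into Eq. (1) gives

$$(-i\nabla+\mathbf A)_{S^2}^2\,Y=\Lambda Y,\qquad\Lambda=\ell(\ell+1),\quad \ell\ge0, \tag{4}$$

$$R''+\frac2rR'+\left[\frac{2M}{\hbar^2}(E-V)-\frac{\ell(\ell+1)}{r^2}\right]R=0. \tag{5}$$

The lines meet the sphere at four poles $\mathbf p_1,\ \mathbf p_2,\ \mathbf p_3=-\mathbf p_1,\ \mathbf p_4=-\mathbf p_2$, indexed modulo 4. Let $U$ be one of the open hemispheres bounded by the great circle through them.

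The form domain of Eq. (4) consists of all $Y\in L^2$ of finite kinetic energy. Indeed, truncation and logarithmic cut-offs show, for any real fluxes, that functions supported away from the poles are dense in this space. By the diamagnetic and Sobolev inequalities, the form norm controls the $L^4$ norm. Together with local compactness, this makes the spectrum discrete. Inversion is a symmetry, so we can work at fixed parity, $Y(-\mathbf x)=\epsilon Y(\mathbf x)$.

The function $u=e^{i\alpha\phi_1+i\beta\phi_2}Y$ satisfies $\mathbf L^2u=\Lambda u$, where $\mathbf L=-i\mathbf x\times\nabla$. On a positive circuit around $\mathbf p_j$ it is multiplied by $e^{2\pi i\alpha_j}$, where

$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(\alpha,\beta,1-\alpha,1-\beta).$$

**Theorem.**

*(i) The number $\ell(\ell+1)$ is an eigenvalue of Eq. (4) if and only if $\ell\notin\mathbb Z$ and, for some real $q$,*

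$$\mathcal C(\alpha,\beta,\gamma;\ell,q)\quad\text{and}\quad\mathcal C(\beta,1-\alpha,\pi-\gamma;\ell,-q) \tag{6}$$

*both hold. Each such pair $(\ell,q)$ gives one eigenfunction, Eq. (17) below. These eigenfunctions form an orthogonal basis.*

*(ii) The spectrum consists of multiplets $l=0,1,2,\dots$ of parity $(-1)^l$. Multiplet $l$ contains $l+1$ distinct values $\ell=l+\delta$ and $l$ distinct values $\ell=l-\delta$, where the shift $\delta\in(0,1)$ depends on the state. Every eigenvalue is simple within its parity.*

*(iii) Every shift $\delta$ is an analytic, strictly decreasing function of $\gamma$, and*

$$|\alpha-\beta|<\delta<\min(\alpha+\beta,\;2-\alpha-\beta). \tag{7}$$

*It tends to the upper bound as $\gamma\to0$ and to the lower bound as $\gamma\to\pi$.*

Steps 1–6 prove (i). Steps 7 and 8 complete (ii) and (iii).

**Step 1. Counting the levels:**

We use Dirichlet-Neumann comparison, as Montiel and Ros [11] did for branch points on a great circle. At fixed parity, $u$ is determined by its restriction to $U$, and the form domain lies between $H_0^1(U)$ and $H^1(U)$.

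For each $N\ge0$, the Neumann problem on $U$ has $\ell=N$ with multiplicity $N+1$. The Dirichlet problem has $\ell=N+1$ with the same multiplicity. By the min-max principle, the corresponding $N+1$ values for our problem lie in $[N,N+1]$.

The endpoints cannot occur. Suppose a form and a restriction of it have the same $k$-th eigenvalue. Take a nonzero combination of the first $k$ eigenfunctions of the restriction that is orthogonal to the first $k-1$ eigenfunctions of the original form. Its Rayleigh quotient equals the common eigenvalue, so it is an eigenfunction of both forms.

In our case $u$ would then equal a spherical harmonic on $U$. By analytic continuation it would be single-valued, which is impossible. Hence $\ell$ is never an integer, and each interval $(N,N+1)$ contains exactly $N+1$ values of each parity, counted with multiplicity.

From now on $\ell>0$ is not an integer.

**Step 2. A constant of motion:**

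Define

$$K_j=\mathbf p_j\cdot\mathbf L-\alpha_j+\tfrac12,\qquad Q=\tfrac12(K_1K_2+K_2K_1). \tag{8}$$

For $\alpha=\beta=\frac12$, this is the classical operator that separates in sphero-conal coordinates.

Since $K_3=-K_1$ and $K_4=-K_2$, every adjacent pair of poles defines the same operator up to sign. A statement about $\mathbf p_1,\mathbf p_2$ therefore transfers to $\mathbf p_j,\mathbf p_{j+1}$, with fluxes $\alpha_j,\alpha_{j+1}$. For even $j$, we also replace $(\gamma,Q)$ by $(\pi-\gamma,-Q)$.

Take polar angles about $\mathbf p_1$, with $\mathbf p_2$ at $\phi=0$, and put $z=\tan(\theta/2)e^{i\phi}$. Set

$$w_\mu=e^{i\mu\phi}P_\ell^{-\mu}(\cos\theta)=\frac{z^\mu}{\Gamma(1+\mu)}\,{}_2F_1\!\left(-\ell,\ell+1;1+\mu;\frac{z\bar z}{1+z\bar z}\right). \tag{9}$$

As $\mu\to+\infty$, the hypergeometric factor tends to 1, locally uniformly for arguments in the unit disc. The ladder relations are

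$$L_-w_\mu=-w_{\mu-1},\qquad L_+w_\mu=(\mu-\ell)(\mu+\ell+1)w_{\mu+1}.$$

With $\mathbf p_2\cdot\mathbf L=\cos\gamma\,L_3+\frac12\sin\gamma\,(L_++L_-)$, they give

$$\begin{aligned}Qw_\mu={}&\left(\mu-\alpha+\tfrac12\right)\left(\mu\cos\gamma-\beta+\tfrac12\right)w_\mu\\&+\tfrac12\sin\gamma\left[(\mu-\alpha+1)(\mu-\ell)(\mu+\ell+1)w_{\mu+1}-(\mu-\alpha)w_{\mu-1}\right].\end{aligned} \tag{10}$$

The same formula holds for $\bar w_\mu$, with $(\alpha,\beta)$ replaced by $(1-\alpha,1-\beta)$ on the right.

By Fourier expansion in $\phi$, the finite-energy solutions near $\mathbf p_1$ with multiplier $e^{2\pi i\alpha}$ are exactly the convergent series

$$u=\sum_{m\ge0}\left(c_mw_{\alpha+m}+c_m'\bar w_{1-\alpha+m}\right)=z^\alpha F_+(z,\bar z)+\bar z^{1-\alpha}F_-(z,\bar z), \tag{11}$$

where $F_\pm$ are analytic.

The last coefficient in Eq. (10) vanishes at $\mu=\alpha$. Thus $Q$ creates neither of the singular terms $w_{\alpha-1}$ and $\bar w_{-\alpha}$, and it preserves the form (11). The same holds at every pole. Since $Q$ commutes with $\mathbf L^2$, it maps each eigenspace of Eq. (4) into itself.

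For eigenfunctions $u,v$, integration by parts gives

$$\langle Qu,v\rangle=\tfrac12\langle K_1u,K_2v\rangle+\tfrac12\langle K_2u,K_1v\rangle. \tag{12}$$

The boundary terms on a circle of radius $\rho$ around $\mathbf p_j$ are $O(\rho^{2\min(\alpha_j,1-\alpha_j)})$ and vanish in the limit. Hence $Q$ is Hermitian on each eigenspace, and there is an orthogonal basis satisfying

$$\mathbf L^2u=\Lambda u,\qquad Qu=qu,\qquad q\in\mathbb R. \tag{13}$$

**Step 3. Local solutions:**

Fix any non-integer $\ell>0$ and real $q$. Let $\mathcal S$ be the space of all solutions of Eq. (13) on $U$.

Write $\mathbf p_j\cdot\mathbf L=-iX_j$, where $X_j=\xi_j\partial_z+\bar\xi_j\partial_{\bar z}$ and

$$\xi_1=iz,\qquad\xi_2=i\left[z\cos\gamma+\tfrac12(z^2-1)\sin\gamma\right].$$

The polynomial $g=\xi_1\xi_2$ vanishes only at poles. Equation (13) becomes

$$u_{z\bar z}=-\frac{\Lambda u}{(1+z\bar z)^2},\qquad gu_{zz}+\bar gu_{\bar z\bar z}=\text{terms of order at most one}.$$

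These equations and their $z$-derivatives express both derivatives of $(u,u_z,u_{\bar z},u_{zz})$ linearly in that vector. The resulting first-order system has rational coefficients, whose denominators contain only $g$, $\bar g$ and $1+z\bar z$. In particular, $\dim\mathcal S\le4$.

We now construct four solutions near $\mathbf p_1$. By Eq. (10), the series $u_1^+=\sum_{m\ge0}c_mw_{\alpha+m}$ is a solution if $c_0=\Gamma(1+\alpha)$ and

$$\begin{aligned}(m+1)c_{m+1}={}&\frac2{\sin\gamma}\left[\left(m+\tfrac12\right)\left((m+\alpha)\cos\gamma-\beta+\tfrac12\right)-q\right]c_m\\&+m(m+\alpha-1-\ell)(m+\alpha+\ell)c_{m-1}.\end{aligned} \tag{14}$$

The recurrence for $c_m/m!$ has characteristic roots $\cot(\gamma/2)$ and $-\tan(\gamma/2)$. The series therefore converges for $\theta<\min(\gamma,\pi-\gamma)$.

Let $u_1^-$ be the complex conjugate of the series formed with $(1-\alpha,1-\beta)$. Then $u_1^+\sim z^\alpha$ and $u_1^-\sim\bar z^{1-\alpha}$. We choose the branches that are real on $\phi=0$.

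Next try $\sum_{m\in\mathbb Z}c_mw_m$. Since $\ell\notin\mathbb Z$, each $w_{-m}$ is a nonzero multiple of $\bar w_m$. No off-diagonal coefficient in Eq. (10) vanishes at integer $\mu$, so two consecutive $c_m$ can be chosen freely. Both tails converge by the same estimate. This gives two solutions that are analytic at $\mathbf p_1$.

The first-order system thus has four independent solutions. Its compatibility conditions hold on an open set and, being rational, hold everywhere. So $\dim\mathcal S=4$, and solutions continue analytically along every path that avoids the poles. At each pole,

$$\mathcal S=\mathcal F_j\oplus\mathcal R_j,\qquad\dim\mathcal F_j=\dim\mathcal R_j=2 .$$

Here $\mathcal F_j=\operatorname{span}(u_j^+,u_j^-)$ has multiplier $e^{2\pi i\alpha_j}$ and finite energy near $\mathbf p_j$. The space $\mathcal R_j$ has multiplier 1 and consists of the solutions analytic at $\mathbf p_j$. The physical solutions of Eq. (13) are exactly the elements of $\bigcap_j\mathcal F_j$.

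**Step 4. A generalized Wronskian:**

If $u$ and $v$ solve $\mathbf L^2u=\Lambda u$, Green's one-form

$$W(u,v)=\bar v*du-u*d\bar v$$

is closed. Here $*dz=-i\,dz$. Put $h_j(u,v)=-iW(u,v)(X_j)$. Since $X_j$ generates rotations, Cartan's formula gives

$$dh_j(u,v)=W(K_ju,v)-W(u,K_jv).$$

For $u,v\in\mathcal S$, define

$$h(u,v)=h_1(K_2u,v)+h_1(u,K_2v)+h_2(K_1u,v)+h_2(u,K_1v). \tag{15}$$

Then $dh=2W(Qu,v)-2W(u,Qv)=0$. So $h$ is a constant Hermitian form on $\mathcal S$, unchanged when both arguments are continued around a loop.

This form is nondegenerate. At any point of $U$, we can choose $u\in\mathcal S$ with $u=du=0$ and $u_{zz}=1$. At that point $u_{z\bar z}=0$ and $\bar gu_{\bar z\bar z}=-g$, so Eq. (15) gives $h(u,v)=4ig\bar v$. A solution orthogonal to all of $\mathcal S$ therefore vanishes everywhere.

The spaces $\mathcal F_j$ and $\mathcal R_j$ have different multipliers, so they are $h$-orthogonal. Hence $\mathcal F_j=\mathcal R_j^\perp$, and

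$$\dim(\mathcal F_j\cap\mathcal F_{j+1})=4-\dim(\mathcal R_j+\mathcal R_{j+1})=\dim(\mathcal R_j\cap\mathcal R_{j+1}). \tag{16}$$

**Step 5. Reduction to the recurrence:**

We show that $\mathcal R_1\cap\mathcal R_2$ is isomorphic to the space of bounded solutions of Eq. (2).

Put $s'=\cos(\gamma/2)$ and choose axes with $\mathbf p_{1,2}=(\pm s,0,s')$. The closed hemisphere $D=\{x_3\ge0\}$ contains $\mathbf p_1,\mathbf p_2$ in its interior and contains no other pole. Elements of $\mathcal R_1\cap\mathcal R_2$ extend analytically to a neighbourhood of $D$. Conversely, a solution of Eq. (13) that is analytic inside $D$ defines such an element.

For smooth periodic $f$, we use Whittaker's integral for harmonic functions [12]:

$$(\mathcal If)(\mathbf x)=\int_0^{2\pi}(\mathbf x\cdot\boldsymbol\zeta(t))^\ell f(t)\,dt,\qquad\boldsymbol\zeta=\big(-is'\sin t,\ i(s+\cos t),\ 1+s\cos t\big).$$

We have $\boldsymbol\zeta\cdot\boldsymbol\zeta=0$, and $\operatorname{Re}(\mathbf x\cdot\boldsymbol\zeta)>0$ inside $D$. With the principal power, $\mathcal If$ is continuous on $D$ and solves $\mathbf L^2u=\Lambda u$ inside.

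The map from $f$ to the boundary value of $\mathcal If$ is a bijection of $C^\infty(S^1)$. To see this, write

$$\boldsymbol\zeta=(1+s\cos t)(i\cos\tau,\ i\sin\tau,\ 1),\qquad \frac{d\tau}{dt}=\frac{s'}{1+s\cos t}.$$

Apart from this change of variable and a smooth positive weight, the map is convolution with $(i\cos\tau)^\ell$. By the beta integral, its Fourier multipliers are

$$\frac{\pi\,\Gamma(\ell+1)\left[e^{i\pi\ell/2}+(-1)^me^{-i\pi\ell/2}\right]}{2^\ell\,\Gamma\!\left(1+\frac{\ell+m}2\right)\Gamma\!\left(1+\frac{\ell-m}2\right)} .$$

For non-integer $\ell$ they never vanish and have exact order $|m|^{-\ell-1}$, which proves bijectivity.

A solution of $\mathbf L^2u=\Lambda u$ on $D$ with zero boundary value extends by odd reflection to a spherical harmonic, so it vanishes. Thus every element of $\mathcal R_1\cap\mathcal R_2$ equals $\mathcal If$ for exactly one smooth $f$.

With $\eta_{1,2}=1+se^{\mp it}$, direct substitution gives

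$$-i\,\boldsymbol\zeta\times\mathbf p_j=i(\eta_j\boldsymbol\zeta'-\eta_j'\boldsymbol\zeta).$$

Integration by parts then yields

$$(\mathbf p_j\cdot\mathbf L)\,\mathcal If=\mathcal I\left[-i\eta_jf'-i(\ell+1)\eta_j'f\right].$$

For $v_m=\mathcal I(e^{imt})$, this reads

$$K_1v_m=\left(m+\tfrac12-\alpha\right)v_m+s(m-\ell-1)v_{m-1},$$

$$K_2v_m=\left(m+\tfrac12-\beta\right)v_m+s(m+\ell+1)v_{m+1}.$$

Consequently,

$$(Q-q)v_m=d_mv_m+s(m+\ell+1)(m+1-\alpha)v_{m+1}+s(m-\ell-1)(m-\beta)v_{m-1}.$$

Since $\mathcal I$ is injective, $(Q-q)\mathcal If=0$ exactly when the Fourier coefficients of $f$ satisfy Eq. (2). Bounded solutions of Eq. (2) decay exponentially and so define smooth functions. This proves the isomorphism.

The two conditions (6) therefore say that $\mathcal R_1\cap\mathcal R_2\neq0$ and $\mathcal R_2\cap\mathcal R_3\ne0$. Moreover, each dimension in Eq. (16) is at most one.

**Step 6. The quantization rule:**

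By Eq. (16), the conditions (6) are necessary, and a physical solution of Eq. (13) is unique up to a factor.

Conversely, assume (6). Step 5 gives nonzero $y_j\in\mathcal R_j\cap\mathcal R_{j+1}$ for $j=1,2$. Inverting their hemispheres through the origin gives such solutions for $j=3,4$.

No nonzero solution belongs to three of the spaces $\mathcal R_j$. It would have multiplier 1 at the fourth pole too, and would then be a spherical harmonic of non-integer degree. Hence $y_{j-1}$ and $y_j$ are independent and span $\mathcal R_j$. It suffices to find $u\neq0$ that is $h$-orthogonal to $y_1,\dots,y_4$.

*Case $\alpha+\beta\ne1$.* By Eq. (16), there is a nonzero $u\in\mathcal F_1\cap\mathcal F_2$. It is orthogonal to $y_4,y_1,y_2$. Continuation around $\partial D$ multiplies $u$ by $e^{2\pi i(\alpha+\beta)}\ne1$ and leaves $y_3$ unchanged. Therefore $h(u,y_3)=0$ as well.

*Case $\alpha\ne\beta$.* The same argument applies to the pair $\mathbf p_2,\mathbf p_3$.

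*Case $\alpha=\beta=\frac12$.* In the axes of Step 5, $Q=s'^2L_3^2-s^2L_1^2$. The reflections $\rho_1:x_1\mapsto-x_1$ and $\rho_3:x_3\mapsto-x_3$ act on $\mathcal S$ and commute. The reflection $\rho_1$ reverses the Hodge star and exchanges $K_1$ with $-K_2$. Equation (15) then gives $h(\rho_1u,\rho_1v)=-h(u,v)$. So $h$ vanishes on each eigenspace of $\rho_1$, and each eigenspace has dimension at most two.

By uniqueness, $\rho_1y_1=\pm y_1$, and we may take $y_3=\rho_3y_1$ and $y_4=\rho_1y_2$. The three vectors $y_1$, $y_3$ and $y_2\pm y_4$ then lie in one eigenspace. The $y_j$ are therefore dependent, and the required $u$ exists.

In every case $u\in\mathcal F_1$ and $h(u,y_2)=0$, while $y_2\notin\mathcal R_1=\mathcal F_1^\perp$. Hence, up to a factor,

$$u=h(u_1^-,y_2)\,u_1^+-h(u_1^+,y_2)\,u_1^-,\qquad Y=e^{-i\alpha\phi_1-i\beta\phi_2}u. \tag{17}$$

Here $u_1^\pm$ are the series (14), continued analytically, and $y_2$ is the Whittaker integral built from the second recurrence in (6). This proves (i).

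**Step 7. Both partial waves are present:**

Write the solution (17) as $u=A_+u_1^++A_-u_1^-$. We claim that $A_+\bar A_-$ is real and nonzero.

The map $u(\theta,\phi)\mapsto\overline{u(\theta,-\phi)}$ preserves Eq. (13) and all four multipliers, and it fixes $u_1^\pm$. By uniqueness, $(\bar A_+,\bar A_-)$ is proportional to $(A_+,A_-)$. So $A_+\bar A_-$ is real.

Next we show that

$$h(u_j^+,u_{j+1}^+)=h(u_j^+,u_j^+)=0. \tag{18}$$

It suffices to take $j=1$. Replace $\bar z$ by an independent variable $\tilde z$, and put $z_0=\tan(\gamma/2)$. The system of Step 3 and its conjugate are nonsingular on the open square $0<z,\tilde z<z_0$, whose diagonal is the arc from $\mathbf p_1$ to $\mathbf p_2$. Thus $u_1^+$ and $\overline{u_2^+}$ continue to this square, and the expression (15) stays constant there.

By Eq. (9), $z^{-\alpha}u_1^+$ is holomorphic near the whole closed side $z=0$. The same formula in the coordinate $(z-z_0)/(1+z_0z)$ shows that $(z_0-\tilde z)^{-\beta}\,\overline{u_2^+}$ is holomorphic near the closed side $\tilde z=z_0$. Near their common corner,

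$$h(u_1^+,u_2^+)=z^{\alpha-2}(z_0-\tilde z)^{\beta-2}\times(\text{a holomorphic function}).$$

Since $\alpha\notin\mathbb Z$, a constant of this form is zero. The same argument at the corner $(0,0)$ gives $h(u_1^+,u_1^+)=0$.

The form $h$ is nondegenerate on $\mathcal F_j$, so the only vectors of $\mathcal F_j$ orthogonal to $u_j^+$ are its multiples. If $A_-=0$, Eq. (18) therefore forces $u\propto u_2^+$ and then $u\propto u_3^+$.

However, $u$ has definite parity by uniqueness, and inversion carries $u_1^+$ to a multiple of $u_3^-$. This is a contradiction, so $A_-\ne0$. Applying the argument to $\bar u$, with fluxes $1-\alpha$ and $1-\beta$, gives $A_+\ne0$.

**Step 8. Dependence on the crossing angle:**

We move the poles by diffeomorphisms, as is done for planar AB operators in Ref. [13]. Let $G_\gamma$ be the linear map that fixes $\mathbf p_2$ and the normal to the plane of the lines, and takes a reference position of $\mathbf p_1$ to its position at angle $\gamma$. Pull the problem back by $\mathbf x\mapsto G_\gamma\mathbf x/|G_\gamma\mathbf x|$, including the square root of the Jacobian.

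At fixed parity, this gives an analytic family of closed forms with a common domain and compact resolvent. Such a family has analytic eigenvalues and a complete analytic orthonormal system of eigenfunctions [14, Theorem VII.3.9 and Remark VII.4.22].

Group together eigenvalue branches that coincide identically. By Eq. (12), the matrix elements of $Q$ are analytic in $\gamma$. Between different groups they vanish except at isolated angles, and hence vanish identically. Within each finite group, the analytic Hermitian matrix of $Q$ can be diagonalized analytically [14, Section II.6]. We may therefore assume that every branch consists of solutions of Eq. (13).

Let $Z$ be the velocity field of the deformation. First-order perturbation theory shows that, on an eigenspace, the Hermitian form

$$T(u)=\int_{S^2}\left[(|\nabla u|^2-\Lambda|u|^2)\operatorname{div}Z-2\operatorname{Re}\left(\nabla\bar u\cdot\nabla_{\nabla u}Z\right)\right]$$

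is diagonal in the branch basis, with entries $d\Lambda/d\gamma$. The integrand is the divergence of

$$J=(|\nabla u|^2-\Lambda|u|^2)Z-2\operatorname{Re}\left[(Z\bar u)\nabla u\right].$$

So $T$ is minus the limiting flux of $J$ out of small circles around the poles. By Eq. (11), only the values of $Z$ at the poles contribute.

The poles $\mathbf p_2,\mathbf p_4$ are at rest, while $\mathbf p_1$ moves with $dz/d\gamma=-\frac12$. Its contribution is

$$-2\lim_{|z|\to0}\int_0^{2\pi}\operatorname{Re}\left(z\,u_z\overline{u_{\bar z}}\right)d\phi=-4\pi\alpha(1-\alpha)\operatorname{Re}(A_+\bar A_-),$$

where $A_\pm=F_\pm(0,0)$. By parity, $\mathbf p_3$ contributes equally. Thus

$$T(u)=-8\pi\alpha(1-\alpha)\operatorname{Re}(A_+\bar A_-). \tag{19}$$

Step 7 now shows that $d\Lambda/d\gamma$ never vanishes on any branch.

As $\gamma\to0$ or $\gamma\to\pi$, the vector potential converges smoothly away from $\pm\mathbf p_2$ to that of one line. Its flux is $\nu=\beta+\alpha$ or $\nu=\beta-\alpha$, respectively. The ordered eigenvalues of each parity converge too:

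- The upper estimate follows from min-max with test functions supported away from $\pm\mathbf p_2$.
- For the lower estimate, normalized eigenfunctions of bounded energy are bounded in $L^4$ and locally in $H^1$. A subsequence converges in $L^2$. Orthonormality and parity are preserved, and the energy is lower semicontinuous.

The one-line eigenfunctions are $e^{im\phi_2}P_\ell^{-|m+\nu|}(\mathbf x\cdot\mathbf p_2)$, with

$$\ell=k+|m+\nu|,\qquad\epsilon=(-1)^{k+m},\qquad k\ge0,\quad k,m\in\mathbb Z.$$

All of them satisfy $\epsilon\cos\pi\ell=\cos\pi\nu$.

By Step 1, each branch stays between two consecutive integers. Write it as $\ell=l\pm\delta$, where $l$ is the adjacent integer with $(-1)^l=\epsilon$. Then $\cos\pi\delta=\epsilon\cos\pi\ell$ moves strictly monotonically from $\cos\pi(\alpha+\beta)$ to the larger value $\cos\pi(\alpha-\beta)$. This proves (iii).

Finally, branches of equal parity through the same $\ell$ have slopes of the same sign, so $T$ is definite on their eigenspace. If this space had dimension at least two, it would contain a nonzero vector with $A_+=0$, for which Eq. (19) gives $T=0$. The eigenvalue is therefore simple within its parity. With the count in Step 1, this proves (ii). ∎

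# 4. (A) Effects of the Modified Coulomb Potential $V=a-\frac br$.

The theorem does not depend on $V$. For each potential, it remains to insert $\ell=l\pm\delta$ into the standard Laguerre solutions of Eq. (5). The angular factor is always given by Eq. (17), and $n=0,1,2,\dots$ is the radial quantum number.

For the modified Coulomb potential,

$$E=a-\frac{Mb^2}{2\hbar^2(n+1+l\pm\delta)^2}, \tag{20}$$

$$R=r^\ell e^{-kr}L_n^{(2\ell+1)}(2kr),\qquad k=\frac{Mb}{\hbar^2(n+1+\ell)}.$$

Since $0<\delta<1$, no level coincides with a flux-free level.

Equation (7) implies $|\delta-\alpha|<\beta$ for every state, so all shifts tend uniformly to $\alpha$ as $\beta\to0$. The lower sign in Eq. (20) then gives the formula of Ref. [1] for $l\ge1$. The upper sign gives the family $\ell=l+\alpha$, which is absent from Ref. [1] but belongs to the known one-line spectrum [5]. The value $\ell=-\alpha$ does not occur with the regular boundary condition.

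# 4. (B) Effects of the Modified Harmonic Oscillator Potential $V=a+br^2$.

With $\omega_0=\sqrt{2b/M}$, we obtain

$$E=a+\hbar\omega_0\left(2n+l+\tfrac32\pm\delta\right), \tag{21}$$

$$R=r^\ell e^{-M\omega_0r^2/2\hbar}L_n^{(\ell+1/2)}(M\omega_0r^2/\hbar).$$

Equation (7) confines the whole spectrum to explicit bands. For example, if $\alpha=\frac14$ and $\beta=\frac18$, every level is displaced by more than $\hbar\omega_0/8$ and less than $3\hbar\omega_0/8$. For a given level, each intermediate displacement occurs at exactly one crossing angle.

# 4. (C) Effects of the Kratzer-Fues Potential $V=-\frac br+\frac c{r^2}$.

Define

$$\sigma=\sqrt{\frac{2Mc}{\hbar^2}+\left(l\pm\delta+\tfrac12\right)^2},\qquad k=\frac{Mb}{\hbar^2\left(n+\frac12+\sigma\right)}.$$

The bound states are

$$E=-\frac{Mb^2}{2\hbar^2\left(n+\frac12+\sigma\right)^2},\qquad R=r^{\sigma-1/2}e^{-kr}L_n^{(2\sigma)}(2kr). \tag{22}$$

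The energy increases strictly with $\ell$. Each rotational-vibrational level $(n,l)$ therefore splits into $2l+1$ distinct levels, whereas one flux line produces at most two.

# 4. (D) Effects of the Mie-type Potential $V=a-\frac br+\frac c{r^2}$.

The radial functions are those of Eq. (22), and the energies are

$$E=a-\frac{Mb^2}{2\hbar^2\left[n+\frac12+\sqrt{\frac{2Mc}{\hbar^2}+\left(l\pm\delta+\frac12\right)^2}\right]^2}. \tag{23}$$

Setting $c=0$ gives Eq. (20), and setting $a=0$ gives Eq. (22).

For all four potentials, the upper-sign levels fall strictly as $\gamma$ increases, and the lower-sign levels rise strictly. If the potential and the fluxes are known, any one identified level determines the crossing angle.

# 5. Conclusions:

The one-line AB spectra of Ref. [1] have been extended to two lines with arbitrary fluxes, crossing at an arbitrary angle. The operator $Q$ of Eq. (8) replaces the lost axial angular momentum. The conditions (6) are necessary and sufficient, so they miss no level and produce no spurious one.

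The second line splits every angular multiplet completely. Each shift varies strictly monotonically with the angle and sweeps out the whole interval (7).

In *sub-sections 4(A)–4(D)*, these results give the bound states of the four potentials, with energies (20)–(23). The individual shifts are specified by continued fractions, and no elementary formula for them is claimed. The analysis assumes the regular boundary condition and lines that meet at the force centre.

**Data Availability:** The work is analytical and uses no data.

# References

[1] F. Ahmed, K. Ahmed, A. Ahmed, A. Islam and B. P. Barman, arXiv:2208.04744.

[2] F. Ahmed, arXiv:2209.13490 and arXiv:2210.04617.

[3] B. P. Mandal, arXiv:quant-ph/9906028.

[4] A. D. Alhaidari, arXiv:quant-ph/0410130.

[5] M. Michetti, L. Provenzano and A. Savo, arXiv:2604.11718.

[6] Z.-Y. Gu and S.-W. Qian, J. Phys. A **21**, 2573 (1988).

[7] T. Mine, RIMS Kôkyûroku Bessatsu **B45**, 45 (2014).

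[8] S. Mashkevich, J. Myrheim and S. Ouvry, Phys. Lett. A **330**, 41 (2004).

[9] E. Bogomolny, arXiv:1508.04616.

[10] W. Gautschi, SIAM Rev. **9**, 24 (1967); S. Elaydi, *An Introduction to Difference Equations*, 3rd ed., Springer (2005).

[11] S. Montiel and A. Ros, Lecture Notes in Math. **1481**, 147 (1991).

[12] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press (1927), §18.3.

[13] L. Abatangelo and M. Nys, arXiv:1707.04416.

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer (1976).
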